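\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fK}{\mathfrak K}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Optimal Bounds for Good Reduction of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
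Under a semi-stability assumption, Liedtke and Matsumoto proved that a K3 surface with unramified $\ell$-adic cohomology acquires good reduction over an unramified extension of bounded degree. We find the best possible bound. It is $2^{20}\cdot21!$ in general, and we compute it in each residue characteristic. We also compute it for every finite extension of $\QQ_p$, where it is one of $1260$, $1320$, $1680$, and $2520$. The lower bounds come from a realization theorem: every class in the Galois cohomology of the relevant Weyl group occurs as the obstruction to good reduction.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a Henselian discretely valued field of characteristic zero, with valuation ring $\OO_K$ and perfect residue field $k$ of characteristic $p\geq0$. A K3 surface over $K$ has \emph{good reduction} if it is the generic fiber of a smooth and proper algebraic space over $\OO_K$.

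\subsection{The criterion of Liedtke and Matsumoto}
A K3 surface is said to satisfy $(\star)$ if, over some finite extension of $K$, it has a semi-stable model with trivial relative canonical sheaf. Building on \cite{Ma}, Liedtke and Matsumoto proved the following.

\begin{Theorem}[{\cite[Theorem 6.1]{LM}}]\label{thm:LM}
Suppose that a K3 surface $X$ over $K$ satisfies $(\star)$ and that $H^2(X_{\overline K},\QQ_\ell)$ is unramified for some $\ell\neq p$. Then:
\begin{enumerate}
\item $X$ has a projective model whose special fiber is a K3 surface with at worst rational double points.
\item $X$ has good reduction over an unramified extension of degree at most $N$, where $N$ is an absolute constant.
\end{enumerate}
\end{Theorem}

Let $d(X)$ be the least degree of an unramified extension of $K$ over which $X$ has good reduction. A smooth model is a model as in $(\star)$, so $d(X)$ is finite if and only if $X$ satisfies the hypotheses of Theorem \ref{thm:LM}. We determine the largest finite value of $d(X)$. This problem does not depend on whether $(\star)$ always holds. We do not address that question, and refer to \cite{BY} for work on dispensing with $(\star)$.

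The constant in \cite{LM} has the form $21!\cdot N'^{21}$ with $N'$ unspecified, and the examples given there have $d(X)=2$. Chiarellotto, Lazda, and Liedtke \cite{CLL} identified the obstruction to good reduction as a class in $H^1(G_k,W)$, where $W$ is the Weyl group of the singularities of the special fiber. Their result implies $d(X)\leq|W|$. We know of no earlier work that decides which classes occur, or that determines the best value of $N$.

\subsection{The optimal bound}
Let $N(p)$ be the largest finite value of $d(X)$, as $K$ runs over all fields as above with residue characteristic $p$.

\begin{Theorem}\label{thm:A}
We have
$$
N(p)=\begin{cases}
2^{18}\cdot19! & \text{if $p=0$ or $p\equiv\pm1 \bmod 8$,}\\
2^{19}\cdot19! & \text{if $p\equiv\pm3\bmod 8$ and $p\neq3$,}\\
3\cdot2^{19}\cdot19! & \text{if $p=3$,}\\
2^{20}\cdot21! & \text{if $p=2$.}
\end{cases}
$$
In particular, the optimal constant in Theorem \ref{thm:LM} is $N=2^{20}\cdot 21!$.
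\end{Theorem}

These numbers are the orders of the Weyl groups of $D_{19}$, $D_{19}\oplus A_1$, $D_{19}\oplus A_2$, and $D_{21}$.

\subsection{$p$-adic fields}
Over a finite residue field the answer is much smaller, and we can give it for each individual field. Let $K/\QQ_p$ be finite, with ramification index $e$ and residue degree $f$. Let $N(K)$ be the largest finite value of $d(X)$ for K3 surfaces $X$ over $K$. For $p$ odd and $\Delta\in\{105,165\}$, we call $K$ \emph{$\Delta$-admissible} in the following two cases:
\begin{enumerate}
\item $\leg{\Delta}{p}=-1$, $e\geq2$, and $f$ is odd;
\item $p$ divides $\Delta$, with the extra condition $e\geq2$ if $(\Delta,p)$ is $(105,5)$ or $(165,11)$.
\end{enumerate}

\begin{Theorem}\label{thm:B}
For every finite extension $K$ of $\QQ_p$, we have
$$
N(K)=\begin{cases}
2520 & \text{if $p=2$,}\\
1680 & \text{if $K$ is $105$-admissible,}\\
1320 & \text{if $K$ is $165$-admissible, but not $105$-admissible,}\\
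1260 & \text{otherwise.}
\end{cases}
$$
\end{Theorem}

\begin{Corollary}
We have $N(\QQ_2)=2520$, $N(\QQ_3)=N(\QQ_7)=1680$, $N(\QQ_5)=1320$, and $N(\QQ_p)=1260$ for all $p\geq11$.
\end{Corollary}

\subsection{Realizing obstructions}
The lower bounds rest on the following result. A more precise version is Theorem \ref{thm:real}.

\begin{Theorem}\label{thm:C}
Let $Y$ be a K3 surface over a perfect field $k$, and let $h$ be a geometrically primitive, big and nef line bundle on $Y$. Let $W$ be the Weyl group of the $(-2)$-curves of $Y_{\overline k}$ orthogonal to $h$. Then every class in $H^1(G_k,W)$ is the obstruction class of a K3 surface over some complete field $K$ with residue field $k$.
\end{Theorem}

To prove it, we let $W$ act on the deformation space of $(Y,h)$ by flops, and we twist this space by the given class. The role of Weyl groups in simultaneous resolution is classical, see \cite{Ar1,BR,Wa}, and Shepherd-Barron \cite{SB} established the Weyl group action on deformations of rational double points in all characteristics. Root lattices of rank $21$ and $20$ on supersingular K3 surfaces were studied by Shimada \cite{Sh} and Shimada--Zhang \cite{SZ}. We prove the few facts of this kind that we need, and do not claim them as new.

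\subsection{Organization}
Section \ref{sec:gen} collects facts about lattices and supersingular K3 surfaces.

In Section \ref{sec:flops}, we describe the simultaneous resolutions of a family over a regular base, and express $d(X)$ in terms of Weyl chambers.

In Section \ref{sec:real}, we prove the realization theorem.

Sections \ref{sec:A} and \ref{sec:B} contain the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\section*{Notations and Conventions}
We write $G_k$ for the absolute Galois group of $k$. We put $\Lambda=k$ if $p=0$, and let $\Lambda$ be the Witt ring of $k$ if $p>0$. For a K3 surface $Y$ over $k$, we put $\Pi=\Pic(Y_{\overline k})$. A \emph{root} is a vector of square $-2$, and root lattices are negative definite. We write $W(L)$ for the group generated by the reflections in the roots of a lattice $L$, and $U$ for the hyperbolic plane.

\section{Generalities}\label{sec:gen}

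This section contains the lattice-theoretic and crystalline preliminaries.

\subsection{Lattices}
We use discriminant forms and glueing as in \cite{Ni}. Note that $W(L)$ acts trivially on $L^\vee/L$. We realize $D_r$ as the even sublattice of $\langle-1\rangle^r$. The non-zero elements of $D_r^\vee/D_r$ are the vector class, of square $-1$, and two spinor classes, of square $-r/4$. Changing the sign of one coordinate interchanges the spinor classes.

For an automorphism $\alpha$ of a root lattice $R$, let $d(\alpha,R)$ be the least $j\geq1$ such that $\alpha^j$ fixes a Weyl chamber. This is the length of an orbit, so it divides the order of $\alpha$. It equals that order if $\alpha\in W(R)$. An automorphism fixes a chamber if and only if its fixed space is not contained in a root hyperplane. In particular, $d(\alpha,R)\geq d(\alpha,R_0)$ for every $\alpha$-stable root sublattice $R_0\subseteq R$.

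\subsection{Supersingular K3 surfaces}
Let $Y$ be a K3 surface over an algebraically closed field $k$. If $\Pi$ has rank at least $21$, then $p>0$ and $Y$ has infinite height. If $Y$ has infinite height, then it is \emph{supersingular}: $\Pi$ has rank $22$, and $\Pi^\vee/\Pi\cong(\ZZ/p)^{2\sigma}$ with $\sigma\geq1$. See \cite{Ar2}, and \cite{MP,KM,IIK} for the Tate conjecture.

Surfaces with $\sigma=1$ exist for every $p>0$. For odd $p$, an example defined over $\FF_p$ is the Kummer surface of the square of a supersingular elliptic curve over $\FF_p$ \cite{Og1}. Their Picard lattice $\Pi_p$ is the unique even lattice of signature $(1,21)$ with discriminant group $(\ZZ/p)^2$, see \cite[Corollary 1.13.3]{Ni}. Its discriminant form is anisotropic, because no even unimodular lattice has signature $(1,21)$.

\begin{Lemma}\label{lem:rank20}
Let $p$ be odd, let $Y$ be supersingular, and let $L\subset\Pi$ be a sublattice with $p\nmid\det L$. Then $L$ has rank at most $20$. If the rank is $20$, then $\sigma=1$, $L^\perp\subset p\Pi^\vee$, $\Pi^\vee/\Pi\cong L^\perp/pL^\perp$, and $\leg{\det L}{p}=-1$.
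\end{Lemma}

\begin{proof}
Over $\ZZ_p$ we have $\Pi=L\oplus L^\perp$, so $L^\perp$ has rank at least $2\sigma$. If it has rank $2$, then $\sigma=1$ and $L^\perp\otimes\ZZ_p=M'(p)$ with $M'$ unimodular. As $M'$ is anisotropic modulo $p$, the unit $-\det M'$ is not a square. Since $\det\Pi=-p^2$, it agrees with $\det L$ up to squares.
\end{proof}

Let $p>0$, and let $\HH=H^2_{\rm cris}(Y/\Lambda)$, with Frobenius $F$. We use two general facts. The map $\Pi/p\Pi\to H^2_{\rm dR}(Y)$ is injective \cite[Proposition 1.4]{De}. By Mazur's theorem \cite[Theorem 8.26]{BO}, $\Fil^2H^2_{\rm dR}(Y)$ is the image of $F^{-1}(p^2\HH)$.

Following Ogus \cite{Og1}, for supersingular $Y$ we put $\Pi_0=p\Pi^\vee/p\Pi\cong\Pi^\vee/\Pi$ and
$$
\fK=p\HH/(p\Pi\otimes\Lambda)\subset\Pi_0\otimes k.
$$
This is the kernel of $\Pi\otimes k\to H^2_{\rm dR}(Y)$, so it contains no non-zero element of $\Pi_0$. By Poincar\'e duality, it is its own orthogonal complement in $\Pi_0\otimes k$.

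We call a pair $(Y,h)$ with $h\in\Pi\setminus p\Pi$ \emph{exceptional} if $Y$ is supersingular with $\sigma=1$ and $h\in p\Pi^\vee$. In characteristic zero, no pair is exceptional.

\begin{Lemma}\label{lem:crys}
Let $p>0$ and $h\in\Pi\setminus p\Pi$.
\begin{enumerate}
\item The class of $h$ in $H^1(Y,\Omega^1)$ vanishes if and only if $(Y,h)$ is exceptional.
\item Let $(Y,h)$ be exceptional, and let $\Fil^\bullet\subset\HH$ be the Hodge filtration of a formal lift of $Y$ to $\Lambda$. Then $h\notin\Fil^1+p^2\HH$.
\item Let $p$ be odd and $\sigma=1$, and suppose that $Y$ is defined over $\FF_{p^f}$. Then the Frobenius element of $G_{\FF_{p^f}}$ acts on $\Pi^\vee/\Pi$ with determinant $(-1)^f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The class vanishes if and only if $h\in F^{-1}(p^2\HH)+p\HH$. If $Y$ has finite height, then $h$ lies in the slope one summand of $\HH$, on which $F/p$ is bijective \cite[Theorem 1.6.1]{Ka}. Projecting to this summand would give $h\in p\HH$, which is false.

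Now let $Y$ be supersingular, and let $\tau$ be the Frobenius acting on the second factor of $\Pi\otimes\Lambda$, so that $F=p\tau$. The kernel of $\Pi\otimes k\to H^1(Y,\Omega^1)$ is $\fK'=\fK+\tau^{-1}\fK$, which has dimension $\sigma+1$. If $\sigma=1$, then $\fK'=\Pi_0\otimes k$. Conversely, if $h\in\fK'$, then
$$
\fK'=\fK+kh=\tau^{-1}\fK+kh=\tau^{-1}\fK'.
$$
So the orthogonal complement of $\fK'$ in $\Pi_0\otimes k$ is defined over $\FF_p$. It lies in $\fK$ and is therefore zero. Thus $2\sigma=\sigma+1$.

(2) Otherwise, by (1), we have $h=\omega+px+p^2y$ with $\omega\in\Fil^2$ and $x\in\Fil^1$. Then $h^2\equiv p^2x^2$ modulo $2p^2\Lambda$. Since $\fK'$ has dimension $2$, divisor classes span the $20$-dimensional space $H^1(Y,\Omega^1)$. As $\Pi$ is even, it follows that $x^2\in2\Lambda$ also when $p=2$. Hence $h/p$ is a non-zero isotropic element of $\Pi^\vee/\Pi$, a contradiction.

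(3) The two isotropic lines of $\Pi_0\otimes k$ are $\fK$ and $\tau\fK$. If Frobenius acts on $\Pi$ by $\gamma$, then $\gamma\tau^f$ preserves $\fK$ by functoriality. So $\gamma$ fixes both lines if $f$ is even, and interchanges them if $f$ is odd.
\end{proof}

We shall also need the crystalline Torelli theorem. It is due to Ogus \cite{Og2} for $p\geq5$, and to Bragg and Lieblich \cite[Section 5.1]{BL} for $p=3$.

\begin{Theorem}\label{thm:torelli}
Let $p$ be odd and let $Y$ be supersingular. An isometry of $\Pi$ that preserves the ample cone and $\fK$ is induced by a unique automorphism of $Y$.
\end{Theorem}

\section{Flops and Weyl groups}\label{sec:flops}

In this section, we show that simultaneous resolutions form a torsor under a Weyl group. Over $\OO_K$, this is the mechanism behind the obstruction class of \cite{CLL}. We need it over a base of any dimension, compare \cite{SB}, and we include a proof based on Koll\'ar's construction of flops \cite{Ko}.

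\subsection{The torsor of resolutions}
Let $A$ be an excellent Henselian regular local ring, with fraction field of characteristic zero and perfect residue field $k$. An \emph{RDP family} is a flat projective $A$-scheme $\cP$ with smooth generic fiber, whose closed fiber $P$ is a K3 surface with at worst rational double points. Let $Y\to P$ be the minimal resolution. Let $R\subset\Pi$ be the root lattice spanned by the exceptional curves, put $W=W(R)$, and let $C$ be the chamber of vectors that are positive on these curves.

A \emph{resolution} of $\cP$ is a proper morphism $\cY\to\cP$ from an algebraic space that is smooth over $A$, which is the minimal resolution on every fiber. Its closed fiber is canonically $Y$. Let $T(\cP)$ be the set of isomorphism classes of resolutions over the strict Henselization of $A$. Resolutions have no automorphisms. So by descent, the resolutions over the unramified extension with residue field $k'$ are the fixed points of $G_{k'}$ in $T(\cP)$.

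Let $\OO_y$ be the strict local ring of $\cP$ at a geometric singular point $y$ of $P$, and put $\Cl=\bigoplus_y\Cl(\OO_y)$. For $\cY\in T(\cP)$, let $\cY_y=\cY\times_\cP\Spec\OO_y$. Since $\cY$ is regular and its exceptional locus has codimension at least two, we have $\Cl(\OO_y)=\Pic(\cY_y)$. Since the singularities are rational, the degrees on the exceptional curves give an isomorphism
$$
\deg_\cY:\Cl\to R^\vee,
$$
and line bundles of non-negative degrees on $\cY_y$ are globally generated with vanishing $H^1$, see \cite[Sections 12 and 14]{Li}.

\begin{Proposition}\label{prop:torsor}
If $T(\cP)$ is not empty, then $W$ acts simply transitively on it by the rule $\deg_{w\cY}=w\circ\deg_\cY$. This action commutes with every local base change that keeps the generic fiber smooth.
\end{Proposition}

\begin{proof}
We may assume that $A$ is strictly Henselian. The non-smooth locus of $\cP$ over $A$ is finite over $A$, so it is a disjoint union of local schemes. Modifications along this locus may therefore be constructed over the rings $\OO_y$ and glued as algebraic spaces.

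If $\deg_\cY(D)\in C$, then $\cY_y=\Proj\bigoplus_{n\geq0}\OO_y(nD)$. Hence two resolutions for which some class $D$ has degree in $C$ are equal.

Next, let $E$ be an exceptional curve. A class of degree zero on $E$ and of positive degree on the other curves defines a factorization $\cY\to\cZ\to\cP$. Here $\cZ$ is flat over $A$, and its closed fiber arises from $Y$ by contracting $E$ to a double point $z$. Let $B$ be the strict local ring of $\cZ$ at $z$. Two general elements of its maximal ideal make $B$ finite and flat of degree two over a strict local ring $B_0$ of $A[x_1,x_2]$. Let $\iota$ be the involution of $B$ over $B_0$. For every divisor $D$ on $\Spec B$, the sum $D+\iota D$ is a pull-back from the regular ring $B_0$. So $\iota$ acts by $-1$ on $\Cl(B)$. Replacing $\cY\times_\cZ\Spec B\to\Spec B$ by its composite with $\iota$, and glueing, we obtain another resolution $\cY^E$ of $\cP$.

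Let $D$ and $D'$ be line bundles on $\cY_y$ and $\cY^E_y$ with the same class. Their restrictions to $Y$ agree away from $E$, so they differ by a multiple of $E$. By the choice of $\iota$, we have $D'\cdot E=-D\cdot E$. Hence $\deg D'=\deg D+(D\cdot E)E$, that is, $\deg_{\cY^E}$ is the composite of $\deg_\cY$ with the reflection in $E$. These reflections generate $W$, so $w\cY$ exists for all $w\in W$. The action is clearly free.

Given another resolution $\cY'$, choose $D$ with $\deg_{\cY'}(D)\in C$ such that $\deg_\cY(D)$ lies on no root hyperplane. Then $w\deg_\cY(D)\in C$ for some $w$, and so $\cY'=w\cY$.

Finally, line bundles on $\cY_y$ and $(w\cY)_y$ have the same class if and only if they agree over the locus where $\cP$ is smooth over $A$. This property and their degrees are preserved by base change.
\end{proof}

\subsection{Monodromy}
Let $\gamma:G_k\to O(\Pi)$ be the natural action, and fix $\cY\in T(\cP)$. For $g\in G_k$, define $c(g)\in W$ by $g\cY=c(g)^{-1}\cY$. Since $g(w\cY)=(\gamma(g)w\gamma(g)^{-1})\,g\cY$, the map $c$ is a cocycle. Its class in $H^1(G_k,W)$ is the \emph{obstruction class}. The \emph{monodromy} is the homomorphism
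$$
\rho:G_k\to O(\Pi),\qquad \rho(g)=c(g)\gamma(g).
$$
The map $w\cY\mapsto w^{-1}C$ identifies the $G_k$-set $T(\cP)$ with the set of chambers of $R$, on which $G_k$ acts through $\rho$.

\begin{Proposition}[cf.\ \cite{LM,CLL}]\label{prop:degree}
Let $X$ be a K3 surface over $K$ with $d(X)<\infty$. Then $X$ is the generic fiber of an RDP family $\cP$ over $\OO_K$. For every such family, $T(\cP)$ is not empty, and $d(X)$ is the least length of an orbit of $\rho(G_k)$ on the chambers of $R$. In particular, $d(X)\leq|W|$.
\end{Proposition}

\begin{proof}
The first assertion is Theorem \ref{thm:LM}(1). For the others, it suffices to show that if $L/K$ is unramified and $X_L$ has good reduction, then $\cP_{\OO_L}$ has a resolution. We recall the argument from \cite[Theorem 7.2]{LM}. Fix an ample line bundle on $\cP$. By \cite[Propositions 4.5 and 4.6]{LM}, some smooth model of $X_L$ is a resolution of a projective model $\cP'$, to which a power of this bundle extends as an ample bundle. The special fibers are not ruled, so $\cP_{\OO_L}$ and $\cP'$ are isomorphic in codimension one \cite{MM}. This identification matches ample line bundles, and hence is an isomorphism.
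\end{proof}

\section{Realizing obstructions}\label{sec:real}

We now construct K3 surfaces with prescribed monodromy. Let $Y$ be a K3 surface over a perfect field $k$, and let $h$ be a big and nef line bundle on $Y$ that is primitive in $\Pi$. Let $Y\to P$ be the contraction defined by $h$. The roots orthogonal to $h$ span the lattice $R$ of exceptional curves.

\begin{Theorem}\label{thm:real}
Let $c:G_k\to W=W(R)$ be a continuous cocycle. There exist a complete field $K$ with residue field $k$, and an RDP family over $\OO_K$ with closed fiber $P$ and cocycle $c$. One may take any complete $K$ with residue field $k$ in each of the following cases:
\begin{enumerate}
\item $(Y_{\overline k},h)$ is not exceptional;
\item $k$ is finite, $p$ is odd, and $K$ has ramification index $e\geq2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: the universal family.}
By Deligne \cite[Theorem 1.6]{De}, the pair $(Y,h)$ has a universal deformation ring $A=\Lambda[[t_1,\dots,t_{20}]]/(\theta)$, which is flat over $\Lambda$. The linear part of $\theta$ over $k$ is the cup product with the class of $h$ in $H^1(Y,\Omega^1)$. If the pair is not exceptional, then $A$ is therefore a power series ring over $\Lambda$, by Lemma \ref{lem:crys}(1). If it is exceptional, then $\theta(0)\notin p^2\Lambda$. Otherwise $h$ would extend modulo $p^2$ to the lift $t=0$, contradicting Lemma \ref{lem:crys}(2). In both cases, $A$ is regular.

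We have $H^1(Y,h^{\otimes n})=0$ for $n\geq1$ by \cite[Proposition 2.3.1]{Hu}. So the section ring of the universal deformation commutes with base change. It defines a flat projective $A$-scheme $\cP$ with closed fiber $P$, to which $h$ descends as an ample line bundle. The functor of resolutions of $\cP$ is an algebraic space \cite[Theorem 1]{Ar1}. Hence the universal formal deformation is the completion of a resolution $\cY\to\cP$.

By Nakayama's lemma, the Kodaira--Spencer map onto the module of continuous differentials of $A$ over $\Lambda$ is surjective. This module has generic rank $19$. So on the geometric generic fiber of $\cY$, the Kodaira--Spencer classes span a $19$-dimensional subspace of $H^1$ of the tangent sheaf. They annihilate all divisor classes, and the characteristic is zero. Thus this fiber has Picard rank one, and $\cP$ is an RDP family.

\emph{Step 2: the action of $W$.}
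Choose a finite Galois extension $k'/k$ such that $\gamma$ and $c$ factor through $\Gamma=\Gal(k'/k)$. Let $\Lambda'$, $A'$, and $\cP'$ be obtained by the corresponding unramified base change. All the resolutions $w\cY$ are defined over $A'$.

Consider endomorphisms of $\cP'$ that are Cartesian over a local $\Lambda'$-endomorphism of $A'$, preserve $h$, and are the identity on the closed fiber. The pair $(w\cY,h)$ is a deformation of $(Y_{k'},h)$, and $\cP'$ is recovered from its section ring. Since $H^0(Y,T_Y)=0$, the universal property shows that there is exactly one such endomorphism $g_w$ with $g_w^*\cY=w\cY$. By Proposition \ref{prop:torsor},
$$
(g_{w'}g_w)^*\cY=g_w^*(w'\cY)=w'w\cY.
$$
By uniqueness, $w\mapsto g_w$ is an action of $W$ on $\cP'$. Again by uniqueness, it combines with the Galois action to an action of $W\rtimes\Gamma$.

\emph{Step 3: twisting.}
Let $g\in\Gamma$ act on $\cP'$ by $g_{c(g)}\circ g$. This is a descent datum for $\Lambda'/\Lambda$, and it is effective because $\cP'$ is projective. We obtain a complete regular local $\Lambda$-algebra $A^c$ with residue field $k$, and an RDP family $\cP^c$ over $A^c$. The closed fiber is still $P$, because $W$ acts trivially on it. The new action of $g$ sends $\cY$ to $c(g)^{-1}\cY$, so $\cP^c$ has cocycle $c$.

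\emph{Step 4: specialization.}
Choose $0\neq\eta\in A^c$ such that $\cP^c$ is smooth where $\eta$ is invertible, with $p\mid\eta$ if $p>0$. By Proposition \ref{prop:torsor}, it suffices to find a local homomorphism $A^c\to\OO_K$ that is the identity on $k$ and does not kill $\eta$.

Let $x_1,x_2$ be part of a regular system of parameters of $A^c$. The elements $x_1-x_2^n$ with $n\geq1$ are pairwise non-associated primes with regular quotients, so one of them does not divide $\eta$. By induction on the dimension, $A^c$ has a quotient that is a discrete valuation ring in which $\eta\neq0$. This proves the first assertion.

In case (1), $A^c$ is a power series ring over $\Lambda$, and a non-zero power series does not vanish at all points with coordinates in the maximal ideal of $\OO_K$.

In case (2), we may assume that the pair is exceptional. Then $A/pA$ has an ordinary quadratic singularity by \cite[Proposition 2.2]{Og1}, and so does its twisted form. Thus $A^c=\Lambda[[t]]/(\theta^c)$, where $\theta^c$ modulo $p$ begins with a non-degenerate quadratic form $q$ in $20$ variables. Let $\pi$ be a uniformizer of $K$. Since $e\geq2$, the series $\pi^{-2}\theta^c(\pi s)$ is integral, and it reduces to $q(s)+\beta$ for some $\beta\in k$. This polynomial has a non-zero, hence smooth, zero over the finite field $k$. By Hensel's lemma, we obtain a $19$-dimensional manifold of $K$-points of $A^c$. As $A^c[1/p]$ is a regular domain of dimension $19$, the function $\eta$ does not vanish identically on it.
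\end{proof}

This proves Theorem \ref{thm:C}. Note that the generic fiber $X$ of the family we constructed has a smooth model over an unramified extension, so Proposition \ref{prop:degree} computes $d(X)$.

\section{The optimal bound}\label{sec:A}

In this section, we find the largest Weyl group that occurs in each characteristic, and deduce Theorem \ref{thm:A}.

\subsection{Large root lattices}

\begin{Lemma}\label{lem:orders}
Let $R$ be a root lattice of rank at most $21$ with $|W(R)|>|W(D_{19})|$. Then $R$ is one of
$$
D_{19}\oplus A_1,\quad D_{19}\oplus A_1^2,\quad D_{19}\oplus A_2,\quad D_{20},\quad D_{20}\oplus A_1,\quad D_{21}.
$$
\end{Lemma}

\begin{proof}
We have $|W(D_r)|=2^{r-1}r!$, so $|W(D_{19})|>3.1\cdot10^{22}$. Suppose that $R$ has no component $D_r$ with $r\geq19$.

Every irreducible root lattice of rank $r\leq14$ other than $E_8$ has $|W|<11.6^r$. If all components of $R$ are of this kind, then $|W(R)|<11.6^{21}<2.3\cdot10^{22}$.

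Among the irreducible lattices of rank $r\leq13$ other than $E_8$, the number $|W|^{1/r}$ is largest for $D_{13}$. So if $E_8$ occurs once, then $|W(R)|\leq|W(E_8\oplus D_{13})|<1.8\cdot10^{22}$. If it occurs twice, then $|W(R)|\leq|W(E_8^2\oplus D_5)|<10^{21}$.

Finally, the largest Weyl groups of ranks $1,\dots,6$ have orders $2$, $6$, $24$, $192$, $1920$, $51840$. So if there is a component of rank at least $15$, then $|W(R)|\leq|W(D_{18}\oplus A_3)|<2.1\cdot10^{22}$.
\end{proof}

The extra information in the next lemma is needed in Section \ref{sec:B}.

\begin{Lemma}\label{lem:rank19}
Let $R_0$ be a root lattice of rank $19$ with cyclic discriminant group, and let $p$ be a prime not dividing $2\det R_0$. There is an embedding $R_0\subset\Pi_p$ such that $R_0^\perp$ contains orthogonal vectors $v$ and $h$ with
$$
v\in p\Pi_p^\vee,\qquad v^2=-2p,\qquad h^2>0,\qquad p\nmid h^2.
$$
\end{Lemma}

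\begin{proof}
Let $q$ be the sum of the discriminant form of $\Pi_p$ and the opposite of that of $R_0$. It has signature $-1$ modulo $8$, and its group has two generators. By \cite[Corollary 1.10.2]{Ni}, it is the discriminant form of an even lattice $M$ of signature $(1,2)$.

At each prime $\ell\neq p$, the lattice $M$ has an even unimodular summand of rank two, which represents $-2p$. At $p$, it is the sum of a unimodular lattice of rank one and of $M'(p)$, with $M'$ unimodular of rank two. So it represents $-2p$ there, too. After replacing $M$ by a lattice in the same genus, we find $v\in M$ with $v^2=-2p$, see \cite[102:5]{OM}.

The component of $v$ in the unimodular summand at $p$ is divisible by $p$. Hence $v\in pM^\vee$, and $v$ spans an orthogonal summand over $\ZZ_p$. Its complement is indefinite and represents a $p$-adic unit, so $h$ exists by approximation. Glueing $R_0$ to $M$ gives $\Pi_p$.
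\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We first prove the upper bounds. By Proposition \ref{prop:degree}, we have $d(X)\leq|W(R)|$, and $R$ has rank at most $21$. For $p=2$, Lemma \ref{lem:orders} gives $d(X)\leq|W(D_{21})|$.

Let $p\neq2$, and suppose that $R$ is in the list of Lemma \ref{lem:orders}. Then $p>0$ and $Y$ is supersingular, so Lemma \ref{lem:rank20} applies. The last three lattices contain $D_{20}$, whose determinant is a square, so they do not occur. The first three contain $D_{19}\oplus A_1$, of determinant $8$, so they require $p\equiv\pm3\bmod8$. Finally, rank $21$ requires $p\mid\det R$. This excludes $D_{19}\oplus A_1^2$, and allows $D_{19}\oplus A_2$ only for $p=3$.

Next, we show that the extremal lattices occur in Picard lattices. Let $s$ be a spinor vector of $D_{19}$, so that $s^2=-19/4$.
\begin{itemize}
\item For $p=0$, we glue $D_{19}$ to the positive definite lattice $A_3(-1)$ and obtain the K3 lattice. By the surjectivity of the period map, $D_{19}$ lies in the Picard lattice of a complex projective K3 surface.
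\item For odd $p$, we have $D_{19}\subset\Pi_p$ by Lemma \ref{lem:rank19}.
\item For $p\equiv\pm3\bmod8$, let $p^*=\pm p\equiv5\bmod8$. Take $D_{19}\oplus\ZZ\delta\oplus\ZZ u\oplus\ZZ v$ with $\delta^2=-2$, $u^2=2p^*$, $v^2=-4p^*$, and adjoin $(\delta+u)/2$ and $s+v/4$. The result is $\Pi_p$, which thus contains $D_{19}\oplus A_1$.
\item For $p=3$, take $D_{19}\oplus A_2\oplus\ZZ u$ with $u^2=12$, and adjoin $s+u/4$. The result is $\Pi_3$.
\item For $p=2$, the even sublattice of $\langle1\rangle\oplus\langle-1\rangle^{21}$ is $\Pi_2$, and it contains $D_{21}$.
\end{itemize}

In each case we have a K3 surface $Y$ over an algebraically closed field $k_0$ and a root lattice $R_0\subset\Pi$ whose Weyl group has the order stated in the theorem. Choose a primitive $h\in R_0^\perp$ with $h^2>0$. After applying an element of $\pm W(\Pi)$, we may assume that $h$ is nef. Then $R\supseteq R_0$.

Let $k$ be the perfect closure of the invariant field $k_0(x_w:w\in W)^W$, where $W=W(R)$ permutes the variables. Then $G_k$ acts trivially on $\Pi$, and there is a surjection $c:G_k\to W$. Theorem \ref{thm:real} yields a K3 surface $X$ whose monodromy is transitive on the chambers. Hence $d(X)=|W|\geq|W(R_0)|$. \qed

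\section{$p$-adic fields}\label{sec:B}

In this final section, $K$ is a finite extension of $\QQ_p$, and we write $\gamma$ for the action of the Frobenius element of $G_k$ on $\Pi$. If $\alpha$ is the monodromy of this element, then $d(X)=d(\alpha,R)$ by Proposition \ref{prop:degree}.

\subsection{From isometries to surfaces}

\begin{Lemma}\label{lem:frob}
Let $\alpha$ be an isometry of a lattice $\Pi$ that fixes a primitive vector $h$ with $h^2>0$, and let $R_0\subset h^\perp$ be an $\alpha$-stable root lattice. Then $N(K)\geq d(\alpha,R_0)$ in each of the following cases.
\begin{enumerate}
\item $\Pi=\Pic(Y_{\overline k})$ for a K3 surface $Y$ over $k$, and $\alpha\in W(\Pi)\gamma$. Moreover, $(Y_{\overline k},h)$ is not exceptional, or else $p$ is odd and $e\geq2$.
\item $p$ is odd, $\Pi=\Pi_p$, and $\alpha$ has determinant $(-1)^f$ on $\Pi^\vee/\Pi$. Moreover, $h\notin p\Pi^\vee$ or $e\geq2$.
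\end{enumerate}
\end{Lemma}

\begin{proof}
(1) After conjugating by an element of $\pm W(\Pi)$, we may assume that $h$ is nef. The image of the nef cone under $\alpha$ contains $h$. So it is also the image of the nef cone under some $w\in W(R)$, where $R$ is spanned by the roots in $h^\perp$. Now $w^{-1}\alpha\in W(\Pi)\gamma$ preserves the nef cone, so $\alpha=w\gamma$. Thus $\gamma$ fixes $h$, which therefore comes from a line bundle on $Y$, as $k$ is finite. Since $\alpha$ fixes $h$, it has finite order, and it defines a continuous homomorphism $G_k\to O(\Pi)$. By Theorem \ref{thm:real}, this is the monodromy of a K3 surface over $K$.

(2) Take a surface $Y_0$ over $k$ with $\sigma=1$, and identify $\Pi_p$ with its geometric Picard lattice in such a way that $h$ is nef. Let $\gamma_0$ be the action of Frobenius. As in (1), write $\alpha=w\gamma_1$, where $w\in W(R)$, and where $\gamma_1$ preserves the nef cone and fixes $h$.

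By Lemma \ref{lem:crys}(3), $\gamma_1\gamma_0^{-1}$ has determinant $1$ on $\Pi^\vee/\Pi$, so it preserves $\fK$. By Theorem \ref{thm:torelli}, it comes from an automorphism of $(Y_0)_{\overline k}$. Composing with Frobenius gives a semi-linear automorphism that acts on $\Pi$ by $\gamma_1$. Since $\gamma_1$ has finite order and automorphisms act faithfully on $\Pi$, some power of it equals the same power of Frobenius. Thus it defines a form $Y$ of $Y_0$ over $k$ with $\gamma=\gamma_1$, and (1) applies.
\end{proof}

\subsection{A glueing condition}
Let $\Delta\in\{105,165\}$, and write $\Delta=ab$ with $a,b>0$. For a prime $\ell\mid\Delta$, put
$$
\epsilon_\ell(a)=\leg{-a/\ell}{\ell}\ \text{ if }\ell\mid a,\qquad
\epsilon_\ell(a)=\leg{b/\ell}{\ell}\ \text{ if }\ell\mid b.
$$
The following table lists the values of $a$ for each vector of signs, with the three primes $\ell$ in increasing order.
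\begin{equation}\label{table}
\begin{array}{c|cccc}
 & (-,+,+) & (+,-,+) & (+,+,-) & (-,-,-)\\ \hline
\Delta=105 & 1,\ 21 & 15,\ 35 & 5,\ 105 & 3,\ 7\\
\Delta=165 & 3,\ 5 & 1,\ 15 & 33,\ 55 & 11,\ 165
\end{array}
\end{equation}

Let $\kappa$ be prime to $2\Delta$, and consider the lattice
\begin{equation}\label{eq:M}
M=\ZZ u+\ZZ\tfrac{u+v}{2},\qquad u^2=4\kappa a,\quad v^2=-4\kappa b,\quad u\cdot v=0.
\end{equation}
For $\ell\mid\Delta$, the $\ell$-part of $M^\vee/M$ is generated by $u/\ell$ or by $v/\ell$. The discriminant group of $A_{\ell-1}$ has a generator of square $1/\ell$ modulo $\ZZ$. Hence these two forms are opposite if and only if
\begin{equation}\label{eq:glue}
\epsilon_\ell(a)=\leg{\kappa}{\ell}.
\end{equation}
The non-zero elements of the $2$-part of $M^\vee/M$ are $u/2$, of odd square, and $(u\pm v)/4$, of square $\kappa(a-b)/4$. The latter is even for $\Delta=105$ and odd for $\Delta=165$. So the $2$-part is opposite to the discriminant form of $D_8$ in the first case and of $D_4$ in the second, with $u/2$ corresponding to the vector class.

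\subsection{Upper bounds}

\begin{Proposition}\label{prop:upper}
Let $X$ be a K3 surface over $K$ with $1260<d(X)<\infty$. Then $d(X)\in\{1320,1680,2520\}$. If $p$ is odd, then either $d(X)=1680$ and $K$ is $105$-admissible, or $d(X)=1320$ and $K$ is $165$-admissible.
\end{Proposition}

\begin{proof}
Choose an RDP family with generic fiber $X$, and let $\alpha$ be the monodromy of Frobenius. Let $h\in\Pi$ be the primitive class proportional to the pull-back of an ample line bundle on the family. It is fixed by $\alpha$.

\emph{Step 1: the characteristic polynomial.}
Let $\varphi$ be Euler's function. Let $\psi(m)$ be the sum of $\varphi(\ell^i)$ over the prime powers $\ell^i\neq2$ that exactly divide $m$. If $\alpha|_R$ has order $n$ and characteristic polynomial $\prod\Phi_{m_j}$, then
$$
\psi(n)\leq\sum\psi(m_j)\leq\sum\varphi(m_j)\leq21.
$$
Suppose that $\psi(n)\leq21$. If $n$ is divisible by $13$, $17$, $19$, $25$, $27$, or $32$, then $n\leq780$. If $11\mid n$, then $n=1320$ or $n\leq1260$. In all other cases, $n$ divides $5040$, and $\psi(5040)=24$. Since $d(X)$ divides $n$, we conclude that
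$$
d(X)=n\in\{1320,1680,2520\},\qquad\psi(n)=20.
$$

From now on, let $p$ be odd. Put $\Delta=165$ if $n=1320$, and $\Delta=105$ otherwise. As $R$ has rank at least $20$, the surface $Y$ is supersingular. For $m>2$, we have $\varphi(m)\geq\psi(m)+2$ unless $m$ is a prime power, twice an odd prime power, or $12$. Since $8\mid n$, the inequalities above show that the factors $\Phi_{m_j}$ with $m_j>2$ consist of exactly one polynomial $\Phi_{\ell^i}(\pm x)$ for each $\ell^i$ exactly dividing $n$.

Let $L_\ell\subset\Pi$ be the corresponding primitive sublattice, and let $M$ be the orthogonal complement of $L=\bigoplus L_\ell$. Then $M$ has rank two and contains $h$, so $\alpha|_M$ is the identity or a reflection.

On $L_\ell$, the map $\alpha-\alpha^{-1}$ is invertible and skew-adjoint. Since skew-symmetric matrices have square determinants, $\det L_\ell$ equals $\Phi_{\ell^i}(1)\Phi_{\ell^i}(-1)$ up to squares. Hence $\det L_2$ is a square, and $\det M$ is $-\Delta$ up to squares.

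\emph{Step 2: roots.}
The fixed space of $\alpha^{n/\ell}$ is $L_\ell^\perp$. This isometry fixes no chamber, so $L_\ell$ contains a root. As $\alpha$ acts irreducibly on $L_\ell\otimes\QQ$, the roots of $L_\ell$ span a sublattice of finite index, whose components are permuted transitively.

If $\ell^i=\ell$, this root lattice has rank $\ell-1$ and an automorphism of order $\ell$ acting irreducibly. It must be $A_{\ell-1}$, and then $L_\ell=A_{\ell-1}$.

The lattice $L_2$ has rank $4$ or $8$. Each of its root components has an automorphism with characteristic polynomial $x^r+1$, where $r$ is the rank of the component. The automorphisms of $A_r$ are permutations up to sign, and $W(E_8)$ has no element of order $16$. So the components are of type $A_1$, $D_4$, or $D_8$, and $L_2\neq E_8$. Thus $\det L_2$ is a power of $4$ different from $1$. If $\zeta$ denotes the action of $\alpha$, then
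$$
L_2^\vee/L_2\cong\ZZ[\zeta]/(1-\zeta)^j\quad\text{with $j\geq2$ even.}
$$

\emph{Step 3: the prime $2$.}
The lattice $\Pi\otimes\ZZ_2$ is unimodular. For odd $\ell$, the polynomials $\Phi_{\ell^i}(\pm x)$ are coprime modulo $2$ to each other and to $x-1$, so the corresponding $L_\ell\otimes\ZZ_2$ split off. Hence the $2$-parts of the discriminant forms of $L_2$ and $M$ are opposite, compatibly with $\alpha$. As $M$ has rank two, this forces $j=2$. So both $2$-parts are $(\ZZ/2)^2$, and $\alpha$ acts on them non-trivially.

It follows that $\alpha|_M$ is a reflection. Let $u=h$ and $v$ be its primitive eigenvectors. They do not span $M$, since otherwise $\alpha$ would act trivially on the $2$-part of $M^\vee/M$. So $M=\ZZ u+\ZZ\frac{u+v}2$. All products in $M$ are even and $\det M$ is $4$ times an odd number. Therefore $u^2=4a$ and $v^2=-4b$ with $a,b$ odd and positive. By Step 1, $ab$ is $\Delta$ up to squares.

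If $L_2$ has rank $4$, then $L_2=D_4$, because it contains $A_1^4$ or $D_4$ and has determinant $4$. Then $(u+v)/4$ has odd square, that is, $ab\equiv5\bmod8$. Since $105\equiv1\bmod8$, this excludes $n=2520$. In the two remaining cases, $\det L=4\Delta$.

\emph{Step 4: the prime $p$.}
We first note that $e\geq2$ if $(Y_{\overline k},h)$ is exceptional. Indeed, if $e=1$, a resolution gives a formal lift of $Y_{\overline k}$ over the Witt ring, to which a multiple of $h$ extends. Then $h\in\Fil^1$, contradicting Lemma \ref{lem:crys}(2).

Suppose that $p\nmid\Delta$. By Lemma \ref{lem:rank20}, we have $\leg\Delta p=-1$, and the pair is exceptional, so $e\geq2$. Moreover, $\alpha$ has determinant $-1$ on $\Pi^\vee/\Pi\cong M/pM$. The same holds for $\gamma$, so $f$ is odd by Lemma \ref{lem:crys}(3).

Suppose that $p\mid\Delta$. Then $L\otimes\ZZ_p$ is the sum of a unimodular lattice of rank $19$ and of $\ZZ_pz$, where $z^2$ has valuation one. The complement of the first summand in $\Pi\otimes\ZZ_p$ has rank three, so $\sigma=1$. As in the proof of Lemma \ref{lem:rank19}, the vector $z$ spans an orthogonal summand of this complement. Hence $\Pi=L\oplus M$ over $\ZZ_p$, and $p$ divides $\det M$ exactly once.

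At every odd prime $\ell\neq p$, the discriminant forms of $L$ and $M$ are opposite. Thus $ab=\Delta$, and $M$ is the lattice \eqref{eq:M} with $\kappa=1$. By \eqref{eq:glue}, we have $\epsilon_\ell(a)=1$ for the two primes $\ell\neq p$ dividing $\Delta$. If $(\Delta,p)$ is $(105,5)$ or $(165,11)$, then table \eqref{table} shows that $p\mid a$. Then $h=u\in p\Pi^\vee$, so the pair is exceptional and $e\geq2$.
\end{proof}

\subsection{Examples in odd residue characteristic}

\begin{Proposition}\label{prop:odd}
If $p\geq11$, then $N(K)\geq1260$. If $K$ is $105$-admissible, then $N(K)\geq1680$. If $K$ is $165$-admissible, then $N(K)\geq1320$.
\end{Proposition}

\begin{proof}
Let $p\geq11$. The lattice $R_0=A_3\oplus A_4\oplus A_6\oplus E_6$ has rank $19$ and cyclic discriminant group of order $420$. Its Weyl group contains an element $w$ of order $4\cdot5\cdot7\cdot9=1260$. Embed $R_0$ into $\Pi_p$ as in Lemma \ref{lem:rank19}, with $h$ primitive. The reflection $s_v$ in $v$ preserves $\Pi_p$ and has determinant $-1$ on its discriminant group. Lemma \ref{lem:frob}(2) applies to $\alpha=ws_v^f$ and gives $N(K)\geq1260$.

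Now let $K$ be $\Delta$-admissible. Put $r=8$ for $\Delta=105$ and $r=4$ for $\Delta=165$, and let
$$
R_0=D_r\oplus\bigoplus_{\ell\mid\Delta}A_{\ell-1}.
$$
If $p\nmid\Delta$, put $\kappa=p$. By quadratic reciprocity, the three signs $\leg p\ell$ have product $-1$, so they occur in table \eqref{table}, and we choose a corresponding $a$. If $p\mid\Delta$, put $\kappa=1$, and choose $a$ from the column whose only minus sign is at $p$. We can take $a$ prime to $p$ unless $(\Delta,p)$ is $(105,5)$ or $(165,11)$.

In both cases, \eqref{eq:glue} holds for all $\ell\neq p$. We glue $R_0$ to the lattice \eqref{eq:M} at $2$ and at these primes $\ell$. The result is even of signature $(1,21)$ with discriminant group $(\ZZ/p)^2$, so it is $\Pi_p$.

Define $\alpha$ as follows. On $M$, it fixes $u$ and sends $v$ to $-v$. On $D_r$, it is a cyclic permutation of the coordinates followed by one change of sign. On $A_{\ell-1}$ with $\ell\neq p$, it is a Coxeter element if $\ell\mid a$, and minus a Coxeter element if $\ell\mid b$. If $p\mid\Delta$, it is plus or minus a Coxeter element on $A_{p-1}$.

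These choices respect the glueing, so $\alpha\in O(\Pi_p)$. If $p\nmid\Delta$, then $\alpha$ has determinant $-1=(-1)^f$ on the discriminant group. If $p\mid\Delta$, we choose the sign on $A_{p-1}$ to make this determinant $(-1)^f$. By admissibility, $h=u$ satisfies $p\nmid h^2$ or we have $e\geq2$. So Lemma \ref{lem:frob}(2) applies.

If $\alpha^j$ fixes a chamber of $R_0$, then it has a non-zero fixed vector in each component. This forces $2r\mid j$ and $\Delta\mid j$. Hence $N(K)\geq2r\Delta$, which is $1680$ or $1320$, respectively.
\end{proof}

\subsection{Examples in residue characteristic two}
Here we replace the Torelli theorem by an explicit surface.

\begin{Proposition}\label{prop:two}
If $p=2$, then $N(K)\geq2520$.
\end{Proposition}

\begin{proof}
Choose $\lambda,\mu\in k$ with $\mu\neq0$, such that the separable cubic $x^3+\lambda x^2+\mu$ has exactly one root in $k$. For odd $f$, take $\lambda=0$ and $\mu=1$. For even $f$, take $\lambda=1$. A suitable $\mu$ then exists, because the non-empty fibers of $x\mapsto x^3+x^2$ on $k\setminus\{0,1\}$ have one or three elements, and $3\nmid 2^f-2$.

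Consider the quasi-elliptic surface over $k$ given by
$$
y^2=x^3+(t^3+\lambda t)x^2+\mu t^3.
$$
It is smooth over $t\neq0,\infty$. By Tate's algorithm \cite{Ta}, the fiber at $t=0$ has type $I_0^*$, and three of its outer components correspond to the roots of the cubic. In the coordinate $s=1/t$, the equation reads $y^2=x^3+(s+\lambda s^3)x^2+\mu s^9$. Translate $x$ by $s^4(z_0+z_1s+z_2s^2)$, where
$$
z_0^2=\mu,\qquad z_1^2=\lambda\mu,\qquad z_2^2=\mu(\lambda^2+z_1).
$$
The derivative of the new constant term is divisible by $s^{14}$, so this term is a square modulo $s^{15}$. After translating $y$, the coefficients $a_2$, $a_4$, $a_6$ have valuations $1$, $8$, and at least $15$. Hence the fiber at infinity has type $I_{12}^*$. The minimal resolution $Y$ is therefore a K3 surface, and $\Pi$ contains $U\oplus D_4\oplus D_{16}$ with finite index.

An isotropic glue vector that is non-zero in $D_4^\vee/D_4$ would have to be the vector class in $D_{16}^\vee/D_{16}$. It would give a root orthogonal to $U$ that is not supported on the fibers, which is impossible. So $\Pi=D_4\oplus\Pi'$, where either $\Pi'=U\oplus D_{16}$ and $\sigma=2$, or $\Pi'$ is unimodular. In both cases, $(Y_{\overline k},h)$ is not exceptional for any primitive $h\in\Pi'$.

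In suitable coordinates, $\gamma$ acts on $D_4$ by changing one sign. On $U\oplus D_{16}$, it is the identity or changes the sign of the last coordinate.

Now $U\oplus D_{16}$ is the even sublattice of $I\oplus\langle-1\rangle^5$, where $I=U\oplus\langle-1\rangle^{11}$ is the unique odd unimodular lattice of signature $(1,12)$. The lattices $A_6\oplus E_6$ and $\langle21\rangle$ glue to a unimodular lattice, since $-\frac67+9\cdot\frac37$ and $-\frac43+\frac73$ are integers. Hence $I$ contains $A_6\oplus E_6$. We obtain
$$
R_0=D_4\oplus D_5\oplus A_6\oplus E_6\subset\Pi,
$$
with $D_5$ on the last five coordinates, and a primitive $h\in\Pi'\cap R_0^\perp$ with $h^2>0$. The isometry $\gamma$ preserves $D_4$ and $D_5$, and it fixes $h$ and $A_6\oplus E_6$ pointwise.

Choose $\alpha\in W(R_0)\gamma$ that has characteristic polynomial $x^4+1$ on $D_4$, is a signed $5$-cycle on $D_5$, and has orders $7$ and $9$ on $A_6$ and $E_6$. The coordinates of a fixed vector of a signed $5$-cycle are equal up to sign, so such a cycle fixes no chamber of $D_5$. Thus $\alpha^j$ can fix a chamber of $R_0$ only if $j$ is divisible by $8\cdot5\cdot7\cdot9=2520$. We conclude by Lemma \ref{lem:frob}(1).
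\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{prop:upper} gives the upper bounds. Every $K$ with $p\in\{3,5,7\}$ is admissible for at least one $\Delta$, so the last case of the theorem arises only for $p\geq11$. Propositions \ref{prop:odd} and \ref{prop:two} therefore give the matching lower bounds.
\end{proof}

\end{document}
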